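\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
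\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residual Representations and the Subgroup Conjecture]{Residual Representations and the Failure of the Subgroup Conjecture for Automorphic Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F70, 22E55; Secondary 22D30, 22E46, 22E50}
\keywords{Automorphic Dual, Ramanujan Conjectures, Burger--Sarnak Method, Spherical Representations}

\begin{abstract}
The automorphic duals of semisimple groups are stable under induction, restriction and tensor product. The subgroup conjecture, a geometric form of the generalized Ramanujan conjectures, predicts that these operations produce the whole spherical automorphic dual from the trivial representation. We disprove it, at every place, for every split simply connected simple group not of type $A_n$, $C_2$ or $C_3$, and in real rank one for $\Sp(n,1)$. We also show that it cannot be repaired by adding generators from finitely many groups. The proof rests on a sharp bound for the spherical spectrum of representations induced from proper algebraic subgroups.
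\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Ramanujan and Selberg predict which Hecke and Laplace eigenvalues occur on congruence quotients of the upper half plane. For a semisimple group $G$ over $\BQ$ and a place $v$, the corresponding problem is to determine the {\bf automorphic dual} $\wh{G}_{v,\aut}$. This is the set of irreducible unitary representations of $G(\BQ_v)$ which are weakly contained in $L^2(G(\BQ)\backslash G(\BA))$. For $\SL_2$ it should consist of the tempered representations and the trivial one. For larger groups it contains many other representations.

Arthur's conjectures describe these through the dual group. A second description, which involves only algebraic groups and their subgroups, comes from the following theorem of Burger, Li and Sarnak. We refer to \cite{BS91} for the proofs of Parts (2) and (3), and to \cite{CU04} for the finite places.

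\begin{thm}[Theorem 1, \cite{BLS92}]\label{bls}
Let $H$ be a $\BQ$-subgroup of $G$. An irreducible representation is in the automorphic dual if it is weakly contained in
\begin{enumerate}
\item the representation of $G(\BQ_v)$ induced from a member of $\wh{H}_{v,\aut}$;
\item the restriction to $H(\BQ_v)$ of a member of $\wh{G}_{v,\aut}$, where $H$ is semisimple; or
\item the tensor product of two members of $\wh{G}_{v,\aut}$.
\end{enumerate}
\end{thm}

Start with the trivial representations of all $\BQ$-groups, and apply these three operations repeatedly, taking closures. The resulting subset $\wh{G}_{v,\sub}$ of $\wh{G}_{v,\aut}$ is the {\bf subgroup spectrum}. It contains the tempered dual, and it contains all the exceptional eigenvalues predicted in \cite[Example B]{BLS92} for real hyperbolic manifolds. The following form of the generalized Ramanujan conjectures was put forward by Sarnak.

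\begin{conj}[Subgroup conjecture, \cite{Sa05}]\label{conj}
Every spherical representation in $\wh{G}_{v,\aut}$ belongs to $\wh{G}_{v,\sub}$.
\end{conj}

We quote \cite{Sa05} from memory. As we recall, it also records an example of Cogdell, for a symplectic group, showing that induction alone is not enough. So that nothing depends on the precise conventions, we work with a class that is larger than the subgroup spectrum. Put $k=\BQ_v$. By a $k$-group we mean any linear algebraic group over $k$, not necessarily connected or reductive, and $\Ind_H^M$ denotes unitary induction from $H(k)$ to $M(k)$.

\begin{defn}\label{family}
A {\bf closed family} $\CC$ assigns to every $k$-group $M$ a class $\CC(M)$ of unitary representations of $M(k)$, such that the following hold.
\begin{enumerate}
\item $\CC(M)$ is stable under direct sums, tensor products, and passage to weakly contained representations.
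\item If $H\subset M$ is a $k$-subgroup and $\sigma\in\CC(H)$, then $\Ind_H^M\sigma\in\CC(M)$.
\item If $\iota:M'\to M$ is a $k$-homomorphism and $\Pi\in\CC(M)$, then $\Pi\circ\iota\in\CC(M')$.
\end{enumerate}
We denote by $\Sub$ the smallest closed family containing all unitary characters of all the groups $M(k)$.
\end{defn}

Clearly $\wh{G}_{v,\sub}\subset\Sub(G)$. Now let $G$ be a split simply connected simple group of one of the types
\begin{equation}\label{types}
B_n\ (n\geq3),\quad C_n\ (n\geq4),\quad D_n\ (n\geq4),\quad G_2,\ F_4,\ E_6,\ E_7,\ E_8.
\end{equation}
In Section 2.2 we specify a non-trivial spherical representation $\pi_G$ of $G(k)$ which is a local component of a residual automorphic representation. In types $D$ and $E$ it is the minimal representation. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be as in \eqref{types} and let $v$ be any place of $\BQ$. Then $\pi_G$ belongs to $\wh{G}_{v,\aut}$ but not to $\Sub(G)$. In particular, Conjecture \ref{conj} is false for $G$ at $v$.
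\end{thm}

One could try to save the conjecture by allowing more generators than the trivial representation. The next theorem shows that generators taken from finitely many groups never suffice.

\begin{thm}\label{generators}
Let $G$ be as in \eqref{types}, not of type $C_n$. There is a closed family which does not contain $\pi_G$, but which contains $\Sub$ and all unitary representations of $M(k)$ for every $k$-group $M$ admitting no non-trivial $k$-homomorphism $G\to M$. In particular, for any $d$, the unitary duals of all $k$-groups of dimension at most $d$ do not generate the spherical automorphic dual of the split group $\Spin_{2n}$ when $n\geq4$ and $n(2n-1)>d$.
\end{thm}

The conjecture also fails in real rank one, and for cocompact lattices. Let $F\neq\BQ$ be a totally real field and $B$ a totally definite quaternion algebra over $F$. Let $V$ be a Hermitian space over $B$ which has signature $(n,1)$ at one real place and is definite at the others, with $n\geq2$. The group $\mathbf{G}=\mathrm{Res}_{F/\BQ}\mathrm{U}(V)$ is anisotropic, and $\mathbf{G}(\BR)$ is the product of $\Sp(n,1)$ with a compact group. By \cite{Ko69}, its spherical unitary dual consists of the representations $\pi_s$ with $s\in i\BR\cup(0,2n-1]\cup\{2n+1\}$, where $\pi_s$ has Laplace eigenvalue $(2n+1)^2-s^2$.

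\begin{thm}\label{quat}
Let $v=\infty$. The representation $\pi_{2n-1}$, whose eigenvalue is $8n$, is in the automorphic dual of $\mathbf{G}$. Every non-trivial irreducible spherical representation in $\Sub(\mathbf{G})$ has eigenvalue at least $16n-8$.
\end{thm}

The automorphic representations in these theorems are not new. They come from the work of Langlands, M\oe glin and Miller on the residual spectrum (\cite{La76}, \cite{Mo91}, \cite{Mi13}), and from theta series as in \cite{Li92}. See \cite{BC14} for the spectrum of quaternionic hyperbolic manifolds. What we prove is that no sequence of the three operations reaches them.

The effect of these operations on Arthur parameters was studied by Clozel (\cite{Cl04}) and, for $\GL_n$, by Venkatesh (\cite{Ve05}). For a spherical variety $X$, Sakellaridis and Venkatesh (\cite{SV17}) conjecture that the Arthur $\SL_2$ of $L^2(X)$ is principal in a Levi subgroup. This makes Theorem \ref{main} plausible, since the Arthur $\SL_2$ of $\pi_G$ is not of that form. However, all algebraic subgroups have to be treated, and our proof uses no conjecture. For real groups, the decay of matrix coefficients of $L^2(G/H)$ has been related to the growth of $H$ by Benoist and Kobayashi (\cite{BK15}), by Lutsko, Weich and Wolf (\cite{LWW24}), and by Benoist and Liang (\cite{BL25}). We use the functions $\rho_E$ of \cite{BK15}. Lemma \ref{reductive} is an estimate of the same kind as theirs, and we include a proof which covers all places.

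The argument runs as follows. In Section 2, we recall the facts on spherical functions that we need, and use Mackey theory to reduce any sequence of operations to a single induction. In Section 3, we bound the spherical spectrum of an induced representation in terms of the weights of the inducing subgroup. The inequalities on weights are proved in Section 4 for classical groups and in Section 5 for exceptional groups. Together they give a sharp bound, Theorem \ref{gap}, which says that no proper subgroup does better than a parabolic one. Outside type $C_n$, the representation $\pi_G$ violates this bound. Type $C_n$ needs a finer argument. The proofs of the main results are completed in Section 6.

\section{Spherical Representations and Closed Families}

In Sections 2 and 3, $G$ is a simply connected simple $k$-group which is either split or is the real group $\Sp(n,1)$. Let $K$ be a maximal compact subgroup of $G(k)$, equal to $G(\BZ_p)$ when $k=\BQ_p$. An irreducible representation is {\bf spherical} if it has a nonzero $K$-fixed vector.

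\subsection{Spherical Functions}

We refer to \cite{GV88} and \cite{Mac71} for the facts recalled here. Let $A$ be a maximal split torus in good position with respect to $K$. Put $\fa=X_*(A)\otimes\BR$, and define $\log a\in\fa$ by $\chi(\log a)=\log|\chi(a)|$ for all characters $\chi$ of $A$. Fix positive roots, with half sum $\rho$ (counted with multiplicities), and fix a Euclidean norm on $\fa\cong\fa^*$ invariant under the Weyl group $W$. The dominant $W$-conjugate of $Y$ is denoted by $Y^+$.

Let $\kappa$ be the Cartan projection, so that $\kappa(KaK)=(\log a)^+$. For a fixed compact neighborhood $\Omega$ of $K$, we have
\begin{equation}\label{cartan}
\kappa(xgy)=\kappa(g)+O(1)\quad(x,y\in\Omega),\qquad
\mathrm{vol}(\Omega g\Omega)\asymp e^{2\rho(\kappa(g))}.
\end{equation}

Let $\varphi_\lambda$ be the spherical function with parameter $\lambda\in\fa^*_{\mathbb{C}}$, normalized so that $\varphi_\rho=1$ and $\varphi_0=\Xi$ is the Harish-Chandra function. The map $f\mapsto\varphi_\lambda(f)=\int f\varphi_\lambda$ is a character of the convolution algebra $C_c(K\backslash G(k)/K)$. For real $\mu$, the function $\varphi_\mu$ is positive, it depends only on $\mu^+$, and $\varphi_\mu(g^{-1})=\varphi_{-\mu}(g)$. Moreover, for some constant $D$,
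\begin{equation}\label{sph}
\begin{gathered}
e^{(\mu^+-\rho)(\kappa(g))}\ll\varphi_\mu(g)\leq e^{\|\mu\|\,\|\kappa(g)\|}\,\Xi(g),\\
\Xi(g)\ll(1+\|\kappa(g)\|)^De^{-\rho(\kappa(g))}.
\end{gathered}
\end{equation}

Let $\CP$ be the set of nonzero $f\in C_c(K\backslash G(k)/K)$ with $f\geq0$ and $f(g^{-1})=f(g)$.

\begin{defn}
Let $\mu\in\fa^*$. A unitary representation $\Pi$ of $G(k)$ is {\bf $\mu$-bounded} if $\|\Pi(f)\|\leq\varphi_\mu(f)$ for all $f\in\CP$.
\end{defn}

\begin{lem}\label{pointwise}
Let $\Pi_i$ be $\mu_i$-bounded representations with $\|\mu_i\|\leq r$ for all $i$. Let $\pi$ be a spherical representation weakly contained in $\oplus_i\Pi_i$, with parameter $\lambda$. Then
\begin{equation}\label{bound}
|\varphi_\lambda(g)|\leq e^{r\|\kappa(g)\|}\,\Xi(g)\qquad(g\in G(k)).
\end{equation}
If $\lambda$ is real, then \eqref{bound} implies that $\|\lambda\|\leq r$.
\end{lem}

\begin{proof}
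Take a nonzero $f\geq0$ in $C_c(K\backslash G(k)/K)$. Then $f^**f\in\CP$. By weak containment and \eqref{sph},
$$
|\varphi_\lambda(f)|^2=\|\pi(f^**f)\|\leq\sup_i\varphi_{-\mu_i}(f)\varphi_{\mu_i}(f)
\leq\Big(\int f\,e^{r\|\kappa\|}\,\Xi\Big)^2.
$$
Letting $f$ concentrate on $KgK$ gives \eqref{bound}. If $\lambda$ is real, choose $g_t$ with $\kappa(g_t)=t\lambda^++O(1)$. Then \eqref{sph} and \eqref{bound} give $e^{t\|\lambda\|^2}\ll t^De^{tr\|\lambda\|}$ as $t\to\infty$, whence $\|\lambda\|\leq r$.
\end{proof}

\subsection{Residual Representations}

Assume that $G$ is split. The following theorem is due to Langlands for $G_2$, to M\oe glin for classical groups, and to Miller for the other exceptional groups. A uniform treatment is given in \cite{KO22}.

\begin{thm}[\cite{La76}, \cite{Mo91}, \cite{Mi13}]\label{residual}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in the dual Lie algebra of $G$, with $e$ distinguished. Then there is an irreducible subrepresentation of $L^2(G(\BQ)\backslash G(\BA))$ whose component at every place is spherical with parameter $h/2$.
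\end{thm}

Let $G$ be as in \eqref{types}. We take for $e$ the subregular orbit, except in type $C_n$, where we take the orbit with partition $[2n-3,3,1]$. These orbits are distinguished. Put $\lambda_G=h/2$, and let $\pi_G$ be the spherical representation of $G(k)$ with this parameter. By Theorem \ref{residual}, $\pi_G\in\wh{G}_{v,\aut}$.

We are going to compare $\|\lambda_G\|$ with
$$
r_G=\max_L\|\rho_L\|,
$$
where $L$ runs over the proper standard Levi subgroups and $\rho_L$ is the half sum of the positive roots of $L$. The maximum is attained at a maximal Levi subgroup. We use the notation of \cite{Bo68} for root systems.

For classical groups we use the standard coordinates and norm. Put $c(x)=x^3-x$, and let $b=2n$, $2n+1$, $2n-1$ in types $B_n$, $C_n$, $D_n$ respectively. The Levi subgroup attached to an isotropic subspace of dimension $a$ has
\begin{equation}\label{levi}
\|\rho_L\|^2=\frac{2c(a)+c(b-2a)}{24}.
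\end{equation}
This is a convex function of $a\in[1,n]$, and $c(b-2)\geq2c(n)$ for the types in \eqref{types}. Hence the maximum is attained at $a=1$. We obtain the following table.
$$
\begin{array}{c|c|c}
G&\lambda_G&\rho_L^+\text{ with }\|\rho_L\|=r_G\\ \hline
B_n&(n-\frac32,\ldots,\frac32,\frac12,\frac12)&(n-\frac32,\ldots,\frac32,\frac12,0)\\
C_n&(n-2,\ldots,2,1,1,0)&(n-1,\ldots,2,1,0)\\
D_n&(n-2,\ldots,2,1,1,0)&(n-2,\ldots,2,1,0,0)
\end{array}
$$
For exceptional groups we give the long roots squared length $2$, and the values are as follows.
$$
\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\ \hline
\lambda_G&\rho-\omega_2&\rho-\omega_2&\rho-\omega_4&\rho-\omega_4&\rho-\omega_4\\
\|\lambda_G\|^2&2/3&15&42&231/2&380\\
L&A_1&B_3&D_5&E_6&E_7\\
r_G^2&1/2&35/4&30&78&399/2
\end{array}
$$
In particular,
\begin{equation}\label{bigger}
\|\lambda_G\|>r_G\quad\text{unless $G$ is of type $C_n$}.
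\end{equation}

\subsection{Reduction to a Single Induction}

Let $\CS$ assign to every $k$-group $H$ a class $\CS(H)$ of unitary representations of $H(k)$. Define $\CS^{\ind}(M)$ to be the class of representations weakly contained in a direct sum of representations $\Ind_H^M\sigma$, where $H$ runs over $k$-subgroups of $M$ and $\sigma\in\CS(H)$.

\begin{prop}\label{mackey}
If $\CS$ is stable under tensor products and under pull-back by $k$-homomorphisms, then $\CS^{\ind}$ is a closed family containing $\CS$.
\end{prop}

\begin{proof}
Induction, pull-back and tensor product preserve direct sums and weak containment (see \cite[Appendix F]{BHV08}). So it is enough to apply them to representations of the form $\Ind_H^M\sigma$. Stability under induction follows from induction in stages.

Let $\iota:M'\to M$ be a $k$-homomorphism. Since $k$ has characteristic zero, $\iota(M'(k))$ is closed in $M(k)$, and its orbits on $M(k)/H(k)$ are locally closed (\cite[Section 3.1]{Zi84}). By Mackey's subgroup theorem (\cite[Theorem 12.1]{Ma52}), $(\Ind_H^M\sigma)\circ\iota$ is a direct integral of the representations $\Ind_{H_x}^{M'}\sigma_x$, $x\in M(k)$, where
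$$
H_x=\iota^{-1}(xHx^{-1}),\qquad\sigma_x(h)=\sigma(x^{-1}\iota(h)x).
$$
Here $H_x$ is a $k$-subgroup of $M'$ and $\sigma_x\in\CS(H_x)$. A direct integral is weakly contained in the direct sum of its fibers. This proves stability under pull-back.

Finally, $\Ind_{H_1}^M\sigma_1\otimes\Ind_{H_2}^M\sigma_2$ is the pull-back of $\Ind_{H_1\times H_2}^{M\times M}(\sigma_1\boxtimes\sigma_2)$ by the diagonal map, and $\sigma_1\boxtimes\sigma_2\in\CS(H_1\times H_2)$.
\end{proof}

Taking for $\CS(H)$ the unitary characters of $H(k)$, we see that every member of $\Sub(G)$ is weakly contained in a direct sum of representations
\begin{equation}\label{monomial}
\Ind_H^G\chi,\qquad H\subset G\text{ a $k$-subgroup},\quad\chi\text{ a unitary character}.
\end{equation}
Since $G(k)$ is perfect, the case $H=G$ gives only the trivial representation. We shall also use the fact that an irreducible representation which is weakly contained in a finite direct sum is weakly contained in one of the summands.

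\section{Bounds for Certain Induced Representations}

We begin with the majorization principle of Herz (\cite{He70}).

\begin{lem}\label{herz}
Let $H\subset H'$ be $k$-subgroups of $G$. If $\Ind_{H'}^G1$ is $\mu$-bounded, then so is $\Ind_H^G\sigma$ for every unitary representation $\sigma$ of $H(k)$.
\end{lem}

\begin{proof}
By induction in stages we may assume that $H=H'$. For $\xi$ in $\Ind_H^G\sigma$, the pointwise norm $|\xi|$ is a vector in $\Ind_H^G1$ of the same length, and $|\langle g\xi,\xi'\rangle|\leq\langle g|\xi|,|\xi'|\rangle$. Now integrate against $f\in\CP$.
\end{proof}

\begin{lem}\label{parabolic}
Let $P=LN$ be a standard parabolic subgroup of $G$.
\begin{enumerate}
\item The representation $\Ind_P^G1$ is $\rho_L$-bounded, and it contains the spherical representation with parameter $\rho_L$.
\item Let $G=\Sp_{2n}$ be split and $L=\GL_1\times G'$, where $G'=\Sp_{2n-2}$. If $\tau$ is a $\mu'$-bounded representation of $G'(k)$, then $\Ind_P^G(1\boxtimes\tau)$ is $(0,\mu')$-bounded.
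\end{enumerate}
\end{lem}

\begin{proof}
An element $f\in\CP$ kills the orthogonal complement of the $K$-fixed vectors. In Part (1) these vectors form a line, on which $f$ acts by $\varphi_{\rho_L}(f)$. In Part (2) they are identified with the $K\cap G'(k)$-fixed vectors of $\tau$, and $f$ acts by $\tau(f')$, where
$$
f'(g')=\int_{\GL_1(k)}\delta_P(t)^{1/2}\int_{N(k)}f(tg'u)\,du\,dt.
$$
The constant term map $f\mapsto f'$ preserves positivity and commutes with the involutions. Therefore $\|\tau(f')\|\leq\varphi_{\mu'}(f')=\varphi_{(0,\mu')}(f)$.
\end{proof}

We call a $k$-group {\bf reductive} if its identity component is reductive. If $E$ is a finite dimensional representation of a split torus and $Y$ is a real cocharacter of that torus, we put
$$
\rho_E(Y)=\frac12\sum_w|w(Y)|,
$$
where $w$ runs over the weights of $E$ with multiplicities. Thus $\rho_\fg(Y)=2\rho(Y^+)$ for $Y\in\fa$.

\begin{lem}\label{reductive}
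Let $H$ be a reductive $k$-subgroup of $G$, with a maximal split torus $A_H\subset A$. Let $\mu\in\fa^*$, and assume that
\begin{equation}\label{key}
\rho_\fh(Y)\leq(\rho+\mu)(Y^+)
\end{equation}
for all $Y\in X_*(A_H)\otimes\BR$. Then $\Pi=\Ind_H^G1$ is $\mu$-bounded.
\end{lem}

\begin{proof}
Since $\mu(Y^+)\leq\mu^+(Y^+)$, we may assume that $\mu$ is dominant. Since $\Ind_H^G1\subset\Ind_{H^0}^G1$, we may assume that $H$ is connected. Fix $\epsilon>0$, and put
$$
\nu=\mu+\epsilon\rho,\qquad u(g)=e^{-(\rho+\nu)(\kappa(g))}.
$$

We first show that $u$ is integrable on $H(k)$. By the Cartan decomposition of $H$, there are a compact set $\Omega_H\subset H(k)$ and a cocompact discrete subgroup $\Lambda\subset A_H(k)$ with $H(k)=\Omega_H\Lambda\Omega_H$, and the measure of $\Omega_Ha\Omega_H$ is $O(e^{\rho_\fh(\log a)})$. By \eqref{cartan} and \eqref{key},
\begin{equation}\label{integrable}
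\int_{H(k)}u(h)\,dh\ll\sum_{a\in\Lambda}e^{-\epsilon\rho((\log a)^+)}<\infty.
\end{equation}

Next, fix $f\in\CP$. We claim that its convolution powers satisfy
\begin{equation}\label{powers}
f^{*m}(g)\ll\varphi_\nu(f)^m\,u(g),
\end{equation}
uniformly in $g$ and in $m\geq3$. Let $\Omega$ be as in \eqref{cartan}. Choose $f_1\in\CP$ such that $f(z)\leq f_1(xz)$ and $f(z)\leq f_1(zx)$ for all $z\in G(k)$ and $x\in\Omega$. Put $F_m=f_1*f^{*(m-2)}*f_1$. Then $f^{*m}(g)\leq F_m(xgy)$ for all $x,y\in\Omega$, and hence
$$
f^{*m}(g)\int_{\Omega g\Omega}\varphi_\nu\leq\varphi_\nu(F_m)=\varphi_\nu(f_1)^2\varphi_\nu(f)^{m-2}.
$$
By \eqref{cartan} and the lower bound in \eqref{sph}, the integral on the left is $\gg u(g)^{-1}$. This proves \eqref{powers}.

The space $G(k)/H(k)$ has an invariant measure. For $\xi\in C_c(G(k))$, put $\xi^H(x)=\int_{H(k)}\xi(xh)\,dh$. These vectors are dense in $\Pi$, and
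$$
\langle\Pi(f)^m\xi^H,\xi^H\rangle
=\int_{G(k)}\int_{G(k)}\int_{H(k)}f^{*m}(xhy^{-1})\,\xi(y)\overline{\xi(x)}\,dh\,dx\,dy.
$$
By \eqref{cartan}, \eqref{integrable} and \eqref{powers}, this is $O(\varphi_\nu(f)^m)$ as $m\to\infty$. The operator $\Pi(f)$ is self-adjoint, so the spectral measure of every $\xi^H$ is supported in $[-\varphi_\nu(f),\varphi_\nu(f)]$. It follows that $\|\Pi(f)\|\leq\varphi_\nu(f)$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Weights of Reductive Subgroups: Classical Case}

In this section and the next we establish \eqref{key}. We work over an algebraic closure of $k$. Let $H$ be a proper connected reductive subgroup of $G$, with a maximal torus $T_H$ contained in a maximal torus of $G$. Throughout, $Y$ lies in $\ft_H=X_*(T_H)\otimes\BR$. If we put $\fq=\fg/\fh$, then \eqref{key} reads
\begin{equation}\label{keyq}
\rho_\fq(Y)\geq(\rho-\mu)(Y^+).
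\end{equation}
If this holds for $H$, then it holds for every connected reductive subgroup of $H$.

Let $\fg=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, of rank $n$. The eigenvalues of $Y$ on $V$ are $\pm y_1,\ldots,\pm y_n$, together with $0$ if $\dim V$ is odd, where $y_1\geq\cdots\geq y_n\geq0$. The subgroup $H$ is of one of the following types.

\textbf{Type I}: $H$ preserves an orthogonal decomposition $V=V_1\perp V_2$ with $V_1,V_2\neq0$.

\textbf{Type II}: $H$ preserves a decomposition $V=U\oplus U^*$ into isotropic subspaces.

\textbf{Type III}: $H$ is irreducible on $V$, and hence is semisimple.

Indeed, if $H$ is neither of Type I nor of Type III, then every irreducible submodule $U$ is isotropic. An invariant complement $U'$ of $U^\perp$ is isomorphic to $U^*$. The subspace $U\oplus U'$ is non-degenerate, so it is equal to $V$.

\begin{prop}\label{symplectic}
Let $\fg=\mathfrak{sp}_{2n}$ with $n\geq3$. Then
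$$
\rho_\fq(Y)\geq2(y_1+\cdots+y_{n-1}).
$$
In particular, \eqref{key} holds with $\mu=\mu_n:=(n-2,\ldots,1,\frac12,\frac12)$.
\end{prop}

\begin{proof}
For Type I, the indices split into two non-empty sets $I_1$ and $I_2$, say with $n\in I_2$. The module $\fq$ maps onto $V_1\otimes V_2$, so that
$$
\rho_\fq(Y)\geq2\sum_{i\in I_1,\,j\in I_2}\max(y_i,y_j).
$$
Fix $i_0\in I_1$. Keeping only the pairs $(i,n)$ with $i\in I_1$ and the pairs $(i_0,j)$ with $j\in I_2$, $j\neq n$, we get the required bound.

For Type II, $\fq$ maps onto $\Sym^2U\oplus\Sym^2U^*$, whose eigenvalues include all $\pm2y_i$.

For Type III, identify $\fg$ with $\Sym^2V$, so that the squares $x^2$, $x\neq0$, act with rank one. We claim that $\fh$ contains none of them. Otherwise the squares in $\fh$ span a nonzero ideal of $\fh$. This ideal acts isotypically on $V$ and contains an operator of rank one, so it acts irreducibly. But an irreducible subalgebra generated by squares is all of $\mathfrak{sp}(V)$ (\cite[Lemme 5.11]{De74}). This proves the claim.

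For $t>0$ and a $T_H$-module $E$, let $E_{>t}$ be the sum of the weight spaces with $w(Y)>t$. The squares of the elements of $V_{>t/2}$ form a closed cone in $\fg_{>t}$ of dimension $\dim V_{>t/2}$. This cone meets the subspace $\fh_{>t}$ only in $0$. Hence $\dim\fq_{>t}\geq\dim V_{>t/2}$. Since the weights of $\fq$ are symmetric about $0$,
$$
\rho_\fq(Y)=\int_0^\infty\dim\fq_{>t}\,dt\geq\int_0^\infty\dim V_{>t/2}\,dt=2(y_1+\cdots+y_n).
$$

The last assertion follows from \eqref{keyq}, because $\rho-\mu_n=(2,\ldots,2,\frac32,\frac12)$ and $y_n\leq y_{n-1}$.
\end{proof}

For orthogonal groups we use Dynkin indices (\cite{Dy57}). On a simple Lie algebra, normalize the invariant form so that the long roots have squared length $2$. The index of a representation is the ratio of its trace form to this form. The adjoint representation has index $2h^\vee$, where $h^\vee$ is the dual Coxeter number. If $\fh_i$ is a simple ideal of $\fh$, then the normalized form of $\fg$ restricts to a positive integer multiple $j_i$ of that of $\fh_i$.

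The irreducible representations of index $1$ are the natural representations of $\mathfrak{sl}_l$ and $\mathfrak{sp}_{2l}$. Those of index $2$ are the natural representations of $\mathfrak{so}_l$ for $l\geq5$, the spin representation of $\mathfrak{so}_7$, and the $7$-dimensional representation of $G_2$. Both lists are up to isomorphisms and automorphisms of the Lie algebra.

\begin{prop}\label{orthogonal}
Let $\fg=\mathfrak{so}_N$ with $N\geq7$. Unless $N=8$ and $\fh=\mathfrak{so}_7$ acts by the spin representation, we have
$$
\rho_\fq(Y)\geq y_1+\cdots+y_n.
$$
In all cases, \eqref{key} holds for some $\mu$ with $\|\mu\|=r_G$.
\end{prop}

\begin{proof}
Note that $y_1+\cdots+y_n=\rho_V(Y)$.

For Type I, $\fq$ maps onto $V_1\otimes V_2$. If one of the summands is a line, then $\rho_{V_1\otimes V_2}=\rho_V$. Otherwise both have dimension at least $2$. Their weights are symmetric about $0$, and $|a+b|+|a-b|\geq|a|+|b|$ for real $a$ and $b$. Therefore
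$$
\rho_{V_1\otimes V_2}\geq\tfrac12(\dim V_2)\rho_{V_1}+\tfrac12(\dim V_1)\rho_{V_2}\geq\rho_V.
$$

For Type II, we have $N=2n$ and $n\geq4$. Let $z_1,\ldots,z_n$ be the eigenvalues of $Y$ on $U$. Since $\fq$ maps onto $\wedge^2U\oplus\wedge^2U^*$, we have $\rho_\fq(Y)\geq\sum_{i<j}|z_i+z_j|$. For distinct $i,j,l$,
$$
|z_i+z_j|+|z_i+z_l|+|z_j+z_l|\geq2\max(|z_i|,|z_j|,|z_l|)\geq\tfrac23(|z_i|+|z_j|+|z_l|).
$$
Summing over all triples gives $\rho_\fq(Y)\geq\frac{n-1}{3}\rho_V(Y)\geq\rho_V(Y)$.

For Type III, if $\fh=G_2$ and $N=7$, then $\fq\cong V$ and we are done. Leaving aside this case and the excluded one, we claim that
\begin{equation}\label{index}
h_i^\vee/j_i\leq(N-2)/2
\end{equation}
for every simple ideal $\fh_i$. First, $h_i^\vee\leq N-2$. Indeed, in types $A$ and $C$ we have $h_i^\vee\leq n+1$. In the remaining types, $h_i^\vee+2$ is at most the dimension of any non-trivial representation. This proves \eqref{index} when $j_i\geq2$. If $j_i=1$, then $V$ is a self-dual isotypic $\fh_i$-module of index $2$. If it is irreducible, then $\fh=\fh_i$, and the list above gives only $\fg$ itself and the two cases left aside. So $V$ is the sum of two copies of the natural representation of $\fh_i=\mathfrak{sp}_{2l}$. Then $N=4l$ with $l\geq2$, and $h_i^\vee=l+1\leq2l-1$. This proves \eqref{index}.

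The ideals $\fh_i$ are mutually orthogonal, and $\fg$ has dual Coxeter number $N-2$. Subtracting the Killing form of $\fh$ from that of $\fg$, we obtain
$$
\sum_ww(Y)^2\geq(N-2)\|Y\|^2,
$$
where $w$ runs over the weights of $\fq$. Each of them satisfies $|w(Y)|\leq y_1+y_2\leq\sqrt2\,\|Y\|$. Since $(N-2)^2\geq8n$ for $N\geq7$, it follows that
$$
\rho_\fq(Y)\geq\frac{N-2}{2\sqrt2}\|Y\|\geq\sqrt n\,\|Y\|\geq y_1+\cdots+y_n.
$$

For the last assertion, take for $\mu$ the vector $\rho_L^+$ in the table of Section 2.2. Then $\rho-\mu$ is $(1,\ldots,1,\frac12)$ or $(1,\ldots,1,0)$, so \eqref{keyq} holds. The excluded subalgebra is the image of the standard $\mathfrak{so}_7\subset\mathfrak{so}_8$ under an outer automorphism. There we transport $\mu$ by the corresponding diagram automorphism, which preserves $\rho$, the dominant chamber and the norm.
\end{proof}

\section{Weights of Reductive Subgroups: Exceptional Case}

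We keep the notation from the beginning of Section 4.

\begin{prop}\label{exceptional}
Let $G$ be of exceptional type. Then \eqref{key} holds on $\ft_H$ for some $\mu$ with $\|\mu\|\leq r_G$.
\end{prop}

\begin{proof}
\textbf{The group $G_2$.} Let $\theta=3\alpha_1+2\alpha_2$ be the highest root. Every root $\beta$ of $H$ satisfies $|\beta(Y)|\leq\theta(Y^+)$. Either $H$ has at most two positive roots, or it is of type $A_2$, in which case $\rho_\fh(Y)=2\max_\beta|\beta(Y)|$. So $\rho_\fh(Y)\leq2\theta(Y^+)$ in all cases. Since $\rho=5\alpha_1+3\alpha_2$, we have $\rho+\theta/2-2\theta=\alpha_1/2$. Hence we may take $\mu=\theta/2$, which has norm $r_G$.

\textbf{A general estimate.} Now let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Put
$$
R(\fh)=\sum_i\frac{h_i^\vee\dim\fh_i}{12},
$$
where the sum is over the simple ideals of $\fh$. By the strange formula of Freudenthal and de Vries, the half sum of the positive roots of $H$, as a linear form on $\ft_H$, has squared norm $\sum_ih_i^\vee\dim\fh_i/(12j_i)\leq R(\fh)$. Therefore
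$$
\rho_\fh(Y)\leq2\sqrt{R(\fh)}\,\|Y\|.
$$
Let $m=\min_i\langle\rho,\omega_i\rangle/\|\omega_i\|$. By the triangle inequality, $\rho(Y^+)\geq m\|Y\|$. It follows that \eqref{key} holds with $\mu=r_G\,\rho/\|\rho\|$ as soon as
$$
R(\fh)\leq R_0:=\frac{m^2}{4}\Big(1+\frac{r_G}{\|\rho\|}\Big)^2.
$$
The tables of \cite{Bo68} give the following values.
$$
\begin{array}{c|cccc}
G&F_4&E_6&E_7&E_8\\ \hline
\|\rho\|^2&39&78&399/2&620\\
m\text{ attained at}&\omega_4&\omega_1&\omega_7&\omega_8\\
m^2&121/4&48&243/2&841/2\\
\lfloor R_0\rfloor&16&31&80&258
\end{array}
$$
The function $R$ is additive. Its values on $A_l$, $B_l$, $C_l$, $D_l$ are
$$
\frac{l(l+1)(l+2)}{12},\quad\frac{l(4l^2-1)}{12},\quad\frac{l(l+1)(2l+1)}{12},\quad\frac{l(l-1)(2l-1)}{6},
$$
and its values on $G_2$, $F_4$, $E_6$, $E_7$ are $14/3$, $39$, $78$, $399/2$.

Suppose that $[\fh,\fh]$ has the same rank as $\fg$. We may then assume that $\fh$ is maximal. By \cite{BdS49}, the possibilities are as follows, with $R(\fh)$ in parentheses:
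\begin{align*}
F_4&:\ B_4\ (21),\quad C_3A_1\ (15/2),\quad A_2A_2\ (4);\\
E_6&:\ A_5A_1\ (18),\quad A_2A_2A_2\ (6);\\
E_7&:\ D_6A_1\ (111/2),\quad A_7\ (42),\quad A_5A_2\ (39/2);\\
E_8&:\ E_7A_1\ (200),\quad D_8\ (140),\quad E_6A_2\ (80),\quad A_8\ (60),\quad A_4A_4\ (20).
\end{align*}
Only $B_4\subset F_4$ has $R(\fh)>R_0$.

Suppose that $[\fh,\fh]$ has smaller rank. On semisimple algebras of rank at most $3$, $6$, $7$, the largest values of $R$ are $35/4$, $78$, $399/2$ respectively. This settles $F_4$, $E_7$ and $E_8$. In rank at most $5$, we have $R\leq30$ except for $B_5$, $F_4$ and $F_4A_1$. There is no subalgebra $B_5$ in $E_6$. Indeed, the $27$-dimensional representation of $E_6$ has index $6$, while a $27$-dimensional representation of $B_5$ has index at most $4$. A subalgebra $F_4$ of $E_6$ is conjugate to the fixed algebra of the diagram automorphism, and it is maximal (\cite{Dy57}). So two pairs remain.

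\textbf{The pair $F_4\subset E_6$.} We may assume that $Y$ is dominant for $F_4$. Then it is a non-negative combination of $\omega_2$, $\omega_4$, $\omega_3+\omega_5$ and $\omega_1+\omega_6$, and $Y=Y^+$. On these four vectors $\rho_\fh$ takes the values $16,30,42,22$, and $\rho$ takes the values $11,21,30,16$. Both functions are linear on this cone, so $\rho_\fh(Y)\leq\frac32\rho(Y)$. We take $\mu=\rho/2$, whose squared norm is $39/2<30$.

\textbf{The pair $B_4\subset F_4$.} After conjugating both $H$ and $Y$, we may assume that $Y=(y_1,\ldots,y_4)$ is dominant for $F_4$. Then all $y_i\geq0$ and $y_1\geq y_2+y_3+y_4$. The positive roots of $H$ are the twelve long ones, whose sum is $(6,4,2,0)$, and four mutually orthogonal short ones, whose sum is $(1,1,1,1)$ or $(2,0,0,0)$. Hence
$$
\rho_\fh(Y)\leq8y_1+4y_2+2y_3.
$$
Since $\rho=(\frac{11}2,\frac52,\frac32,\frac12)$, we may take $\mu=(\frac52,\frac32,\frac12,0)$, whose squared norm is $35/4$.
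\end{proof}

\section{Proofs of the main results}

We first collect the preceding estimates in Section 6.1. Theorem \ref{generators} is deduced in Section 6.2, together with Theorem \ref{main} outside type $C_n$. Symplectic groups are treated in Section 6.3, and $\Sp(n,1)$ in Section 6.4.

\subsection{A sharp bound for proper subgroups}

\begin{thm}\label{gap}
Let $G$ be as in \eqref{types}. Let $\pi$ be a spherical representation of $G(k)$ with parameter $\lambda$. Assume that $\pi$ is weakly contained in $\oplus_i\Ind_{H_i}^G\sigma_i$, where the $H_i$ are proper $k$-subgroups and the $\sigma_i$ are arbitrary unitary representations. Then
$$
|\varphi_\lambda(g)|\leq e^{r_G\|\kappa(g)\|}\,\Xi(g)\qquad(g\in G(k)),
$$
and $\|\lambda\|\leq r_G$ if $\lambda$ is real. The constant $r_G$ cannot be decreased.
\end{thm}

\begin{proof}
By Lemma \ref{pointwise}, it suffices to show that each $\Ind_H^G\sigma$ with $H\neq G$ is $\mu$-bounded for some $\mu$ with $\|\mu\|\leq r_G$. We are free to conjugate $H$ by $G(k)$.

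If $H$ is not reductive, then it normalizes a non-trivial unipotent $k$-subgroup. By the theorem of Borel and Tits (\cite{BT71}), it lies in a proper parabolic $k$-subgroup, and Lemmas \ref{herz} and \ref{parabolic} apply.

If $H$ is reductive, we may assume that $A_H\subset A$. Both sides of \eqref{key} are unchanged by conjugation over an algebraic closure of $k$. So Propositions \ref{symplectic}, \ref{orthogonal} and \ref{exceptional} give \eqref{key} with $\|\mu\|\leq r_G$, and Lemmas \ref{reductive} and \ref{herz} apply.

Sharpness follows from Part (1) of Lemma \ref{parabolic} and the last assertion of Lemma \ref{pointwise}.
\end{proof}

\subsection{Proof of Theorem \ref{generators}}

Let $G$ be as in \eqref{types}, not of type $C_n$. For a $k$-group $H$, let $\CS(H)$ be the class of unitary representations $\sigma$ of $H(k)$ such that $\sigma\circ\iota$ is trivial for every $k$-homomorphism $\iota:G\to H$. Then $\CS$ is stable under tensor products and pull-backs, so $\CS^{\ind}$ is a closed family by Proposition \ref{mackey}. Since $G(k)$ is perfect, this family contains all unitary characters, and hence it contains $\Sub$. If there is no non-trivial $k$-homomorphism $G\to M$, then it contains all unitary representations of $M(k)$.

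The class $\CS(G)$ consists of the multiples of the trivial representation. If $\pi_G$ were in $\CS^{\ind}(G)$, it would therefore be weakly contained in a sum of representations induced from proper $k$-subgroups. Theorem \ref{gap} would give $\|\lambda_G\|\leq r_G$, which contradicts \eqref{bigger}. The last assertion of Theorem \ref{generators} follows because a non-trivial homomorphism from $G$ has finite kernel. \qed

\medskip

Together with Theorem \ref{residual}, this also proves Theorem \ref{main} outside type $C_n$.

\subsection{Proof of Theorem \ref{main} for symplectic groups}

Let $G=\Sp_{2n}$ with $n\geq4$. Here $\|\lambda_G\|<r_G$, and we have to isolate the subgroups responsible for the value $r_G$. With $\mu_n$ as in Proposition \ref{symplectic}, we have
\begin{equation}\label{second}
\|\lambda_G\|^2=\|\mu_n\|^2+\tfrac12.
\end{equation}
Let $P=(\GL_1\times G')N$ be the stabilizer of a line, where $G'=\Sp_{2n-2}$ and $N$ is a Heisenberg group with center $Z$.

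\begin{lem}\label{dichotomy}
Let $H$ be a proper $k$-subgroup of $G$. After conjugation by $G(k)$, one of the following holds.
\begin{enumerate}
\item $\Ind_H^G1$ is $\mu$-bounded for some $\mu$ with $\|\mu\|\leq\|\mu_n\|$.
\item $G'N\subset H\subset P$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H$ lies in a proper reductive $k$-subgroup, then (1) holds by Proposition \ref{symplectic} and Lemmas \ref{reductive} and \ref{herz}.

Suppose that $H$ stabilizes an isotropic $k$-subspace of dimension $a\geq2$. The convex function \eqref{levi} takes the value $\|\mu_n\|^2$ at $a=2$. Its value at $a=n$ is smaller, because $2c(n)\leq c(2n-3)$ for $n\geq4$. So (1) holds by Lemmas \ref{parabolic} and \ref{herz}.

In the remaining case, we may assume by \cite{BT71} that $H\subset P$. Let $H'$ be the image of $H$ in $G'$. It stabilizes no nonzero isotropic $k$-subspace, so it is reductive. Suppose that $H'\neq G'$. Then $\Ind_{H'}^{G'}1$ is $\mu_{n-1}$-bounded, by Proposition \ref{symplectic} and Lemma \ref{reductive}. Since $H\subset(\GL_1\times H')N$, Lemmas \ref{parabolic} and \ref{herz} give (1) with $\mu=(0,\mu_{n-1})$.

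Suppose that $H'=G'$. The derived group of a Levi $k$-subgroup of $H^0$ maps onto $G'$. By Mostow's theorem, it is conjugate under $N(k)$ to a subgroup of $\GL_1\times G'$, which must be $G'$. So we may assume that $G'\subset H$, and then $H=G'\cdot(H\cap\GL_1N)$. The image of $H\cap N$ in $N/Z$ is a $G'$-stable subspace, so it is $N/Z$ or $0$. In the first case $H\supset N$, and (2) holds. In the second case, take $h=tu\in H$ with $t\in\GL_1$ and $u\in N$. For every $g\in G'$,
$$
u^{-1}gug^{-1}=h^{-1}ghg^{-1}\in H\cap N\subset Z.
$$
Thus the image of $u$ in $N/Z$ is fixed by $G'$, and so $u\in Z$. Therefore $H\subset\GL_1G'Z$, which lies in the proper reductive subgroup $\SL_2\times G'$. Hence (1) holds.
\end{proof}

Assume that $\pi_G\in\Sub(G)$. By \eqref{monomial}, it is weakly contained in a sum of representations $\Ind_H^G\chi$, where either all the $H$ satisfy (1) or all the $H$ satisfy (2). In the first case, Lemmas \ref{herz} and \ref{pointwise} give $\|\lambda_G\|\leq\|\mu_n\|$, which contradicts \eqref{second}.

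In the second case, the normal subgroup $G'(k)N(k)$ of $P(k)$ is perfect, so it acts trivially on $\Ind_H^P\chi$. Hence $\pi_G$ is weakly contained in $\oplus_\eta\Ind_P^G\eta$, where $\eta$ runs over the unitary characters of $\GL_1(k)$. The $K$-fixed vectors of this sum form a sum of lines with parameters
$$
(it,n-1,\ldots,2,1),\qquad t\in\BR.
$$
So the character $f\mapsto\varphi_{\lambda_G}(f)$ of the spherical Hecke algebra is a limit of the characters with these parameters. The $W$-orbit of the real part of the parameter depends continuously on the character. Therefore $\|\lambda_G\|=r_G$, which is false. This proves Theorem \ref{main} in all cases. \qed

\subsection{Proof of Theorem \ref{quat}}

Let $G=\Sp(n,1)$, a real form of $\Sp_{2n+2}$. Write $\fa=\BR Y_0$, where the positive roots take the values $1$ and $2$ on $Y_0$, with multiplicities $4n-4$ and $3$. We identify $\lambda$ with $s=\lambda(Y_0)$, so that $\rho=2n+1$.

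We begin with the second assertion. A spherical member of $\Sub(\mathbf{G})$ pulls back to a spherical member of $\Sub(G)$. Let $H$ be a proper real algebraic subgroup of $G$. If $H$ is not reductive, then it lies in a minimal parabolic subgroup, and $\Ind_H^G\chi$ is $0$-bounded. Suppose that $H$ is reductive. If $A_H$ is trivial, then \eqref{key} holds for every $\mu$. Otherwise we may assume that $A_H=A$. In the coordinates of Section 4 for $\mathfrak{sp}_{2n+2}$, we have $Y_0=(1,1,0,\ldots,0)$. Since $n\geq2$, Proposition \ref{symplectic} gives $\rho_\fq(\pm Y_0)\geq4$, so \eqref{keyq} holds with $\mu=2n-3$. By \eqref{monomial} and Lemmas \ref{reductive}, \ref{herz} and \ref{pointwise}, a non-trivial $\pi_s$ in $\Sub(G)$ has $s\in i\BR$ or $0<s\leq2n-3$. Its eigenvalue is at least
$$
(2n+1)^2-(2n-3)^2=16n-8.
$$

For the first assertion we use a theta series. Choose a quadratic extension $E$ of $F$ inside $B$. Then $V$ is a Hermitian space $V_E$ of dimension $2n+2$ over $E$, which has signature $(2n,2)$ at the distinguished place, and $\mathrm{U}(V)\subset\mathrm{SU}(V_E)$. Let $\omega$ be a Weil representation of $\mathrm{U}(V_E)(\BA_F)$, realized on Schwartz functions on $\BA_F^{2n+2}$ (see \cite[Section 3]{GR91}). For a Schwartz function $\Phi$, the series
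$$
\theta_\Phi(g)=\sum_{x\in F^{2n+2}}(\omega(g)\Phi)(x)
$$
defines a smooth function on the compact quotient $\mathbf{G}(\BQ)\backslash\mathbf{G}(\BA)$.

At each real place, choose a maximal compact subgroup of $\mathrm{U}(V_E)$ containing that of $\mathrm{U}(V)$. Let $\Phi_\infty$ be the product of the corresponding Gaussians. The maximal compact subgroup of $\mathbf{G}(\BR)$ acts on $\Phi_\infty$ by a character. Since it is connected and semisimple, it fixes $\Phi_\infty$. Let $\Phi_f$ be the characteristic function of $M\wh{\mathcal{O}}_F^{\,2n+2}$, where $M$ is a positive integer, and put $\Phi=\Phi_\infty\otimes\Phi_f$. As $M\to\infty$, $\theta_\Phi(1)$ tends to $\Phi_\infty(0)\neq0$. So we may assume that $\theta_\Phi(1)\neq0$.

The element $a_t=\exp(tY_0)$ lies diagonally in a subgroup $\mathrm{SU}(1,1)^2$ of $\mathrm{SU}(2n,2)$. For each factor, the Gaussian is an extreme weight vector of weight $\pm1$, with matrix coefficient $(\cosh t)^{-1}$. If $\Phi_\infty$ is normalized to have length one, it follows that
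$$
\phi(t):=\langle\omega(a_t)\Phi_\infty,\Phi_\infty\rangle=(\cosh t)^{-2}.
$$
We have $\phi'=-2\tanh t\cdot\phi$ and $\phi''=(6\tanh^2t-2)\phi$. Hence the radial Laplacian of $\phi$ is
$$
\phi''+\big((4n-1)\coth t+3\tanh t\big)\phi'=-8n\,\phi.
$$
Let $C$ be the Casimir element of $G$ which induces the Laplacian. The last identity says that $\omega(C+8n)\Phi_\infty$ is orthogonal to all the $G(\BR)$-translates of $\Phi_\infty$. It lies in their closed span, so it is zero. Therefore $\theta_\Phi$ is a nonzero $K$-invariant eigenfunction with Laplace eigenvalue $8n$. Since $8n=(2n+1)^2-(2n-1)^2$, it generates $\pi_{2n-1}$. \qed

\begin{rmk}
The split types missing from \eqref{types} are $A_n$, $C_2=B_2$ and $C_3$. They are exactly those for which the principal orbit is the only distinguished nilpotent orbit of the dual Lie algebra, so that Theorem \ref{residual} gives only the trivial representation. We do not decide Conjecture \ref{conj} for these groups. In particular, our results have no bearing on the conjectures of Ramanujan and Selberg for $\GL_n$.
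\end{rmk}

\begin{thebibliography}{LWW24}

\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe and A. Valette, {\it Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem[BK15]{BK15} Y. Benoist and T. Kobayashi, {\it Tempered reductive homogeneous spaces}. J. Eur. Math. Soc. 17 (2015). arXiv:1211.1203.

\bibitem[BL25]{BL25} Y. Benoist and S. Liang, {\it On the rate of exponential decay of coefficients on homogeneous spaces}. arXiv:2507.02469.

\bibitem[BC14]{BC14} N. Bergeron and L. Clozel, {\it Sur le spectre et la topologie des vari\'et\'es hyperboliques de congruence: les cas complexe et quaternionien}. arXiv:1406.3765.

\bibitem[BdS49]{BdS49} A. Borel and J. de Siebenthal, {\it Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}. Comment. Math. Helv. 23 (1949).

\bibitem[BT71]{BT71} A. Borel and J. Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}. Invent. Math. 12 (1971).

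\bibitem[Bo68]{Bo68} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres IV--VI. Hermann, 1968.

\bibitem[BLS92]{BLS92} M. Burger, J.-S. Li and P. Sarnak, {\it Ramanujan duals and automorphic spectrum}. Bull. Amer. Math. Soc. 26 (1992), 253--257.

\bibitem[BS91]{BS91} M. Burger and P. Sarnak, {\it Ramanujan duals. II}. Invent. Math. 106 (1991), 1--11.

\bibitem[Cl04]{Cl04} L. Clozel, {\it Combinatorial consequences of Arthur's conjectures and the Burger--Sarnak method}. Int. Math. Res. Not. (2004).

\bibitem[CU04]{CU04} L. Clozel and E. Ullmo, {\it \'Equidistribution des points de Hecke}. In: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins University Press, 2004.

\bibitem[De74]{De74} P. Deligne, {\it La conjecture de Weil. I}. Publ. Math. IH\'ES 43 (1974).

\bibitem[Dy57]{Dy57} E. B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}. Amer. Math. Soc. Transl. (2) 6 (1957).

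\bibitem[GV88]{GV88} R. Gangolli and V. S. Varadarajan, {\it Harmonic analysis of spherical functions on real reductive groups}. Springer, 1988.

\bibitem[GR91]{GR91} S. Gelbart and J. Rogawski, {\it $L$-functions and Fourier--Jacobi coefficients for the unitary group $U(3)$}. Invent. Math. 105 (1991).

\bibitem[He70]{He70} C. Herz, {\it Sur le ph\'enom\`ene de Kunze--Stein}. C. R. Acad. Sci. Paris 271 (1970).

\bibitem[KO22]{KO22} D. Kazhdan and A. Okounkov, {\it On the unramified Eisenstein spectrum}. arXiv:2203.03486.

\bibitem[Ko69]{Ko69} B. Kostant, {\it On the existence and irreducibility of certain series of representations}. Bull. Amer. Math. Soc. 75 (1969).

\bibitem[La76]{La76} R. P. Langlands, {\it On the functional equations satisfied by Eisenstein series}. Lecture Notes in Math. 544, Springer, 1976.

\bibitem[Li92]{Li92} J.-S. Li, {\it Non-vanishing theorems for the cohomology of certain arithmetic quotients}. J. Reine Angew. Math. 428 (1992).

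\bibitem[LWW24]{LWW24} C. Lutsko, T. Weich and L. Wolf, {\it Polyhedral bounds on the joint spectrum and temperedness of locally symmetric spaces}. Preprint, 2024.

\bibitem[Mac71]{Mac71} I. G. Macdonald, {\it Spherical functions on a group of $p$-adic type}. Ramanujan Institute, Madras, 1971.

\bibitem[Ma52]{Ma52} G. W. Mackey, {\it Induced representations of locally compact groups. I}. Ann. of Math. 55 (1952).

\bibitem[Mi13]{Mi13} S. D. Miller, {\it Residual automorphic forms and spherical unitary representations of exceptional groups}. Ann. of Math. 177 (2013). arXiv:1205.0426.

\bibitem[Mo91]{Mo91} C. M\oe glin, {\it Orbites unipotentes et spectre discret non ramifi\'e: le cas des groupes classiques d\'eploy\'es}. Compositio Math. 77 (1991).

\bibitem[SV17]{SV17} Y. Sakellaridis and A. Venkatesh, {\it Periods and harmonic analysis on spherical varieties}. Ast\'erisque 396 (2017).

\bibitem[Sa05]{Sa05} P. Sarnak, {\it Notes on the generalized Ramanujan conjectures}. In: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, 2005.

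\bibitem[Ve05]{Ve05} A. Venkatesh, {\it The Burger--Sarnak method and operations on the unitary dual of $\GL(n)$}. Represent. Theory 9 (2005).

\bibitem[Zi84]{Zi84} R. J. Zimmer, {\it Ergodic theory and semisimple groups}. Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
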